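\documentclass[twocolumn,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Superlinear Power Broadening of Spectral Line Profiles and Its Ultimate Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Power broadening is the growth of a spectral linewidth with the strength of the driving field. For a rectangular pulse the growth is linear in the peak Rabi frequency $\Omega_0$. Quadratic and power-law envelopes were recently found to produce lines 3.3 and more than 3.5 times wider than a rectangular pulse of the same area, an effect named power superbroadening. We show that these envelopes still obey the linear law, and that this law can be broken. A rectangular pulse carrying an accelerating ripple, of any fixed depth, produces a linewidth proportional to $\Omega_0^\nu$, where $\nu$ can be set anywhere between 1 and 2. The pulse is nonnegative, its carrier is not chirped, and its shape does not change with the power. Its limiting line profile is free of fringes, and its advantage over the rectangular pulse of the same area and duration grows without bound.

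We also find the limit of the effect. For every finite pulse shape, chirped or not, the linewidth $W$ obeys a sum rule that makes $\int W\,\Omega_0^{-3}d\Omega_0$ finite. Conversely, rippled pulses realize every regular superlinear law that passes this test. Thus $\Omega_0^2/(\ln\Omega_0)^{1+\epsilon}$ is a possible law of power broadening for every $\epsilon>0$, whereas $\Omega_0^2/\ln\Omega_0$ is not.
\end{abstract}

\maketitle

\section{Introduction}

A strong field excites a two-state system over a wider range of frequencies than a weak one~\cite{Allen,Shore}. This power broadening limits the resolution of spectroscopy and causes cross talk between qubits. It is useful when an unknown resonance has to be found, or when an inhomogeneous ensemble has to be excited at once.

In pulsed excitation, the dependence of the linewidth on the peak Rabi frequency $\Omega_0$ is set by the pulse shape. It is linear for the rectangular pulse, logarithmic for the Gaussian, and absent for the hyperbolic secant~\cite{Rosen,Vitanov2001}. A finite pulse whose first discontinuous derivative is of order $n$ gives $\Omega_0^{1/(n+1)}$~\cite{Boradjiev2013pra}, a law recently used in the control of spin ensembles~\cite{Paul}. Lorentzian pulses even narrow the line~\cite{Boradjiev2013,Mihov2024,Shiroyan}. None of these laws is faster than linear.

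Mihov and Vitanov~\cite{Mihov2025} posed the opposite problem of making the broadening as strong as possible. On a transmon qubit, they measured lines 3.3 and more than 3.5 times wider than that of a rectangular pulse of the same area, using quadratic and power-law envelopes.

Wide excitation bands are also familiar from adiabatic passage in magnetic resonance~\cite{Baum,Tannus}. If the frequency sweep is redesigned for each amplitude, a pulse of duration $T$ inverts a band of order $\Omega_0^2T$ (see Ref.~\cite{Lowe} for a recent use). The sweep can be carried by the sidebands of an amplitude modulation~\cite{Fu,Kentgens}, and chirped passage with a single real control has been justified rigorously~\cite{Robin}. Once such a sweep is fixed, however, its finite range limits the inverted band. On the side of upper bounds, the trace formula of inverse scattering theory~\cite{Zakharov,Epstein} implies that the transition probability $P$ at detuning $\Delta$ satisfies
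\be
-\int\ln(1-P)\,d\Delta\le\frac{\pi}{2}\int|\Omega(t)|^2dt .
\label{trace}
\ee
This leaves the whole range from linear to quadratic broadening open.

In this work, we determine which superlinear laws a single, fixed pulse shape can produce. In Sec.~\ref{sec-theory} we show that the pulses of Ref.~\cite{Mihov2025} broaden linearly, and we derive limits, stronger at high power than Eq.~\eqref{trace}, that hold for all shapes. In Sec.~\ref{sec-pulses} we reach these limits with nonnegative envelopes. The swept-sideband mechanism used there is the known one~\cite{Fu,Kentgens}. To our knowledge, the superlinear laws for a fixed shape, the sum rule, and the proof that the two match are new. All results are analytical.

\section{Off-Resonant Excitation in Two-State Systems}
\label{sec-theory}

\subsection{Hamiltonian and linewidth}

With $\hbar=1$ and in the rotating-wave approximation, the Hamiltonian is
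\be
\mathbf H(t)=\frac12\begin{bmatrix}-\Delta&\Omega(t)\\ \Omega^*(t)&\Delta\end{bmatrix},
\qquad \Omega(t)=\Omega_0f(t).
\label{ham}
\ee
The shape $f$ is square integrable, vanishes outside $[0,T]$, and does not depend on $\Omega_0$. It may be complex, which covers any fixed chirp or phase modulation. The transition probability is $P=|U_{21}|^2$, where $\mathbf U$ is the propagator. Reversing the sign of $\Delta$ has the same effect on $P$ as conjugating $f$, so $P$ is even in $\Delta$ for real $f$. For $f\ge0$ the pulse area is $A=\Omega_0T\bar f$, where $\bar f$ is the mean of $f$.

We use two measures of the linewidth. The first is the equivalent width,
\be
E(\Omega_0)=\int_{-\infty}^{\infty}P\,d\Delta .
\ee
The second is the width of the largest central band in which the mean excitation is at least $p$, with $0<p<1$,
\be
W_p(\Omega_0)=\sup\Big\{2D:\ \frac1{2D}\int_{-D}^{D}P\,d\Delta\ge p\Big\}.
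\ee
We set $W_p=0$ if there is no such band. Clearly $W_p\le E/p$, and $W_p$ is no smaller than any central band on which $P\ge p$ throughout.

\subsection{Two estimates for the propagator}

Let $\chi(\mathbf U)=|U_{21}|$ be the transition amplitude of a unitary $2\times2$ matrix. Then $\chi(\mathbf U^{-1})=\chi(\mathbf U)$ and $\chi(\mathbf U\mathbf V)\le\chi(\mathbf U)+\chi(\mathbf V)$. The Schr\"odinger equation also gives $\chi\le\int|H_{21}|dt$.

Take any complex trial function $\rho(t)$ and pass to the orthonormal basis proportional to $(1,\rho)^T$ and $(-\rho^*,1)^T$. The coupling in this basis is $-R/(1+|\rho|^2)$, where
\be
R=i\dot\rho-\Delta\rho-\tfrac12\big(\Omega^*-\Omega\rho^2\big).
\label{residual}
\ee
The change of basis has $\chi\le|\rho|$. Hence, on any interval $[t_1,t_2]$,
\be
\chi\le|\rho(t_1)|+|\rho(t_2)|+\int_{t_1}^{t_2}|R|\,dt .
\label{trial}
\ee
For real $\Omega$, the adiabatic basis corresponds to $\rho=r(\Omega/\Delta)$, with
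\be
r(u)=-\tan\big(\tfrac12\arctan u\big).
\ee
This function satisfies
\be
\begin{gathered}
r+\tfrac12u(1-r^2)=0,\\
|r'|\le\tfrac12,\qquad r'=-\tfrac12+O(u^2).
\end{gathered}
\label{static}
\ee

The second estimate compares two Hamiltonians $\mathbf H_a$ and $\mathbf H_b$, which need not be Hermitian. Suppose that their forward propagators on all subintervals of $[t_1,t_2]$ have norm at most $N$, and let $\mathbf K(t)=\int_{t_1}^t(\mathbf H_a-\mathbf H_b)dt'$. We have
\[
\mathbf U_a-\mathbf U_b=-i\int_{t_1}^{t_2}\mathbf U_b(t_2,t)\,\dot{\mathbf K}(t)\,\mathbf U_a(t,t_1)\,dt ,
\]
and an integration by parts yields
\begin{multline}
\|\mathbf U_a-\mathbf U_b\|\le N^2\|\mathbf K(t_2)\|\\
+N^2\int_{t_1}^{t_2}\|\mathbf K\|\big(\|\mathbf H_a\|+\|\mathbf H_b\|\big)dt .
\label{duhamel}
\end{multline}

\subsection{Linear broadening by the quadratic and power-law pulses}
\label{sec-linear}

With $u=2t/T-1$, the superbroadening shapes of Ref.~\cite{Mihov2025} are $f=1+\beta(u^2-1)$, with $0<\beta\le1$, and $f=u^{2n}$. For any real $f$ that is smooth on $[0,T]$, the choice $\rho=r(\Omega/\Delta)$ gives $R=i\dot\rho$. Equation~\eqref{trial} then implies
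\be
P\le\min\Big(1,\frac{V^2\Omega_0^2}{4\Delta^2}\Big),\qquad E\le2V\Omega_0,
\label{bv}
\ee
where $V=|f(0)|+|f(T)|+\int_0^T|\dot f|dt$. Both families have $V\le4$. Therefore $E\le8\Omega_0$ for all their members and at all powers.

The asymptotic slope can be found as well. These shapes have $f(0)=f(T)=1$. For $\Delta=x\Omega_0$ with fixed $x\ne0$, the adiabatic theorem~\cite{Born} applies between the two jumps and gives
\be
P=\frac{1}{1+x^2}\sin^2\Big(\frac{\Omega_0}2\int_0^T\!\sqrt{x^2+f^2}\,dt\Big)+o(1).
\ee
The phase has a nonzero derivative with respect to $x$, so the Riemann--Lebesgue lemma replaces $\sin^2$ by $1/2$ under an integral over $x$. Equation~\eqref{bv} justifies passing to the limit, and
\be
E\sim\frac\pi2\,\Omega_0\qquad(\Omega_0\to\infty)
\label{linear}
\ee
for all these shapes, including the rectangular one.

Define the gain $G$ as the ratio of $E$ to the equivalent width for the rectangular pulse of the same area and duration. That pulse has amplitude $\bar f\Omega_0$, so $G\to1/\bar f$. This is 3 for $\beta=1$ and 7 for $n=3$, comparable to the measured factors. At high power, the gain of these pulses is therefore just their excess of peak amplitude.

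The measured factors refer to $A=3\pi$ and to a width that includes all visible fringes. That width is easily made as large as desired. For $\Omega=(A/T)(1+\cos\omega t)$, with $\omega T$ a multiple of $2\pi$, the coupling in the interaction picture at $\Delta=\omega$ is $(A/4T)(1+2e^{i\omega t}+e^{2i\omega t})$. By Eq.~\eqref{duhamel}, $P\to\sin^2(A/4)$ as $\omega\to\infty$. A $3\pi$ pulse with peak amplitude $2A/T$ can thus have fringes of height near $1/2$ arbitrarily far from resonance. We use $E$ and $W_p$ because such isolated fringes cannot inflate them.

\subsection{Limits of power broadening for an arbitrary shape}

We now resolve the pulse into time scales. For every integer $j$, let $D_j=2^j/T$, and let $f^{(j)}$ be obtained by averaging $f$ over each interval $[n/D_j,(n+1)/D_j)$. The differences $f^{(j+1)}-f^{(j)}$ are the mutually orthogonal Haar components of $f$. Their energies obey
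\be
e_j=\int|f^{(j+1)}-f^{(j)}|^2dt,\qquad \sum_je_j=\int|f|^2dt .
\ee

The excitation in one octave of detunings is controlled by the energies at nearby scales, however strong the field. Specifically, for each $0<\sigma<1$ there is a constant $C_\sigma$ such that, for all $f$, $\Omega_0$ and $k$,
\be
\begin{gathered}
\int_{D_k\le|\Delta|\le2D_k}P\,d\Delta\le C_\sigma\Omega_0^2\,q_k,\\
q_k=\sum_j2^{-\sigma|j-k|}e_j .
\end{gathered}
\label{octave}
\ee
The proof is given in Appendix~\ref{app-octave}. Since $\sum_kq_k$ is a constant multiple of $\int|f|^2dt$, three limits follow.

\emph{(i) Quadratic broadening is impossible.} Summing over the octaves gives
\[
E/\Omega_0^2\le\sum_k\min\big(2D_k/\Omega_0^2,\;C_\sigma q_k\big).
\]
By dominated convergence, every fixed shape has
\be
E(\Omega_0)/\Omega_0^2\to0\qquad(\Omega_0\to\infty).
\label{subquadratic}
\ee

\emph{(ii) Sum rule.} Suppose that the mean of $P$ over $[-D,D]$ is at least $p$. Choose $l$ with $pD/4<D_l\le pD/2$. The integral of $P$ over $D_l\le|\Delta|\le D$ is then at least $pD$. This set is covered by the octaves with $D_l\le D_k<D$, whose total length is below $4D$. In one of them the mean of $P$ is at least $p/4$. For that octave, $C_\sigma\Omega_0^2q_k\ge pD_k/2$ and $2D<8D_k/p$. Consequently,
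\be
W_p\le\frac8p\sum_kD_k\,\Theta\big(2C_\sigma\Omega_0^2q_k-pD_k\big),
\ee
where $\Theta$ is the unit step with $\Theta(0)=1$. We integrate term by term, with $\sigma=1/2$, and obtain
\be
\int_0^\infty W_p(\Omega_0)\,\frac{d\Omega_0}{\Omega_0^3}\le\frac{C}{p^2}\int_0^T|f|^2dt ,
\label{sumrule}
\ee
where $C$ is an absolute constant. Equation~\eqref{trace} allows a fixed share of the pulse energy to be used again at every power. The sum rule shows that one budget must serve all powers together.

\emph{(iii) Smoothness limits the exponent.} Suppose that for some $0<s<1/2$ and all $h>0$,
\be
\int|f(t+h)-f(t)|^2dt\le Bh^{2s}.
\label{besov}
\ee
The Haar component at scale $j$ compares averages over adjacent intervals of length $h=1/(2D_j)$. By the Cauchy--Schwarz inequality, $e_j\le BD_j^{-2s}$. With $2s<\sigma<1$ we get $q_k\le C_sBD_k^{-2s}$, and hence $E\le2D_k+C_sB\Omega_0^2D_k^{-2s}$ for every $k$. Here $C_s$ denotes constants that depend only on $s$. Optimizing over $k$ gives
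\be
E\le C_s\,\big(B\Omega_0^2\big)^{1/(1+2s)} .
\label{smooth}
\ee

\section{The swept-ripple pulse shapes}
\label{sec-pulses}

Equations~\eqref{bv} and \eqref{octave} suggest how to proceed. The envelope must rise and fall many times, and its energy must be spread over many scales. We take
\be
f(t)=1-m\sin^2\frac{\phi(t)}2,\qquad 0<m\le1,
\label{ripple}
\ee
where the ripple frequency $\omega=\dot\phi$ increases from $\omega_i>0$ to $\omega_f\le\infty$ according to $\dot\omega=\alpha(\omega)>0$. These pulses\\
(i) are nonnegative and have a constant carrier frequency,\\
(ii) stay between $(1-m)\Omega_0$ and $\Omega_0$, and\\
(iii) reduce to the rectangular pulse as $m\to0$.

We require that the duration $T=\int_{\omega_i}^{\omega_f}d\omega/\alpha$ be finite, and that $\alpha$ be continuously differentiable with
\be
\frac12\le\frac{\omega\alpha'(\omega)}{\alpha(\omega)}\le\gamma<2 .
\label{sweep}
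\ee

The ripple creates two sidebands, each with Rabi frequency $g=m\Omega_0/4$. One of them crosses resonance when $\omega=|\Delta|$. An isolated linear crossing would give the Landau--Zener probability~\cite{Landau,Zener}
\be
P_{\rm LZ}=1-\exp\Big[-\frac{\pi m^2\Omega_0^2}{32\,\alpha(|\Delta|)}\Big].
\label{lz}
\ee
Higher power makes faster crossings effective, and these lie farther from resonance.

The carrier and the other sideband are strong too, and the light shift that they produce grows without bound in the limits taken below. Their effect must therefore be controlled. Let $\eta=\sqrt{\alpha(|\Delta|)}/|\Delta|$. In Appendix~\ref{app-lz} we prove that for every $M>0$ there are constants $C$ and $\eta_0>0$, depending only on $M$, $m$ and $\gamma$, such that
\be
\big|P/P_{\rm LZ}-1\big|\le C\eta^{1/6}
\label{lineshape}
\ee
whenever
\be
2\omega_i\le|\Delta|\le\frac{\omega_f}2,\quad g^2\le M^2\alpha(|\Delta|),\quad \eta\le\eta_0 .
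\label{conditions}
\ee
The error is relative, so the estimate also describes the far wings.

\subsection{Power-law sweep}

For $b>0$, consider the shape
\be
f(t)=1-m\sin^2\big[(1-t/T)^{-b}\big],\qquad 0\le t<T .
\label{powerpulse}
\ee
It has $\omega_i=2b/T$, $\omega_f=\infty$, and
\be
\alpha(\omega)=\frac{2b(b+1)}{T^2}\Big(\frac{\omega T}{2b}\Big)^{2/\nu},\qquad
\nu=\frac{2(b+1)}{b+2}.
\ee
As $b$ varies, $\nu$ takes every value between 1 and 2. The exponent in Eq.~\eqref{lz} equals $-1$ at the detuning
\be
\Delta_0=\frac{2b}T\Big[\frac{\pi m^2\Omega_0^2T^2}{64\,b(b+1)}\Big]^{\nu/2}.
\label{delta0}
\ee

Fix any $\delta>0$. For $|\Delta|\ge\delta\Delta_0$ the ratio $g^2/\alpha$ is bounded, and $\eta\propto|\Delta|^{1/\nu-1}$ tends to zero uniformly as $\Omega_0\to\infty$. Equation~\eqref{lineshape} therefore gives the limiting profile
\be
P(x\Delta_0)\to\Pi_\nu(x)=1-\exp\big(-|x|^{-2/\nu}\big),
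\label{profile}
\ee
with a relative error that vanishes uniformly for $|x|\ge\delta$. This profile has a flat top at complete inversion and no fringes. Rabi oscillations persist near resonance, where $P(0)=\sin^2(A/2)$, but they occupy a vanishing fraction of the line.

The region $|x|<\delta$ contributes at most $2\delta\Delta_0$ to $E$. Integrating Eq.~\eqref{profile} and letting $\delta\to0$, we find
\be
E\sim2\,\Gamma(1-\nu/2)\,\Delta_0\propto\Omega_0^\nu .
\label{main}
\ee
Likewise $W_p\sim2x_p\Delta_0$, where $x_p$ is the unique positive root of $\int_0^x\Pi_\nu\,dx'=px$. The detunings with $P\ge1/2$ have total length asymptotic to $2(\ln2)^{-\nu/2}\Delta_0$. All three measures show the same superlinear law.

For example, $b=2$ and $m=1$ give
\be
\begin{gathered}
\Omega(t)=\Omega_0\cos^2\frac{T^2}{(T-t)^2},\\
E\sim8\,\Gamma(\tfrac14)\Big(\frac\pi{384}\Big)^{3/4}\Omega_0^{3/2}T^{1/2}\approx0.79\,\Omega_0^{3/2}T^{1/2}.
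\end{gathered}
\ee

Comparison with Eq.~\eqref{linear} shows that the gain over the rectangular pulse of equal area and duration is
\be
G\sim\frac{4\,\Gamma(1-\nu/2)\,\Delta_0}{\pi\bar f\,\Omega_0}\propto A^{\nu-1}\to\infty .
\label{gain}
\ee
The gain over any fixed quadratic or power-law shape diverges in the same way. This holds for every fixed depth $m$, although the peak amplitude exceeds the mean by a factor of at most $1/(1-m)$, which can be arbitrarily close to 1. It also holds at equal peak amplitude or equal pulse energy, since these choices only rescale $\Omega_0$ by a constant. Large areas are unavoidable here: Eq.~\eqref{trace} gives $E\le\pi\Omega_0A/2$, which bounds the gain at fixed area and peak amplitude.

The exponent $\nu$ is the largest one that the smoothness of this shape permits. To see this, set $T=1$, $v=1-t$ and $v_h=h^{1/(b+1)}$, with $h$ small. The region $v\le2v_h$ and the jump at $t=0$ contribute $O(v_h)$ to the integral in Eq.~\eqref{besov}. Elsewhere $|\dot f|=O(v^{-b-1})$, which contributes $O(h^2v_h^{-2b-1})=O(v_h)$. Thus $2s=1/(b+1)$ and $2/(1+2s)=\nu$. The exponent in Eq.~\eqref{smooth} is therefore attained for every $0<s<1/2$.

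\subsection{Sweep for a prescribed broadening law}

Call a positive, continuously differentiable function $w(\Omega_0)$ a regular superlinear law if $\Omega_0w'/w$ tends to a finite limit $\nu>1$ as $\Omega_0\to\infty$. For such a law and any $0<p<1$, \emph{a fixed pulse shape with $W_p\sim w$ exists if and only if}
\be
\int^\infty\frac{w(\Omega_0)}{\Omega_0^3}\,d\Omega_0<\infty .
\label{criterion}
\ee
\emph{When it exists, it can be taken in the form~\eqref{ripple}, with any depth $m$.}

Necessity follows from the sum rule~\eqref{sumrule}. In fact, if the integral diverges, then no shape, chirped or not, keeps $W_p$ above a positive multiple of $w$ at all high powers.

For sufficiency, note that Eq.~\eqref{criterion} forces $\nu\le2$. Put $\Delta_0(\Omega_0)=w(\Omega_0)/(2x_p)$, with $x_p$ defined as above. This function is increasing for large $\Omega_0$, so we may define the sweep by
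\be
\alpha\big(\Delta_0(\Omega_0)\big)=\frac{\pi m^2}{32}\,\Omega_0^2 ,\qquad\omega_f=\infty .
\label{design}
\ee
Then $\omega\alpha'/\alpha\to2/\nu$, and Eq.~\eqref{sweep} holds if $\omega_i$ is large enough. The duration is
\be
T=\int_{\omega_i}^\infty\frac{d\omega}{\alpha}=\frac{16}{\pi m^2x_p}\int^\infty\frac{w'(\Omega_0)}{\Omega_0^2}\,d\Omega_0 .
\ee
Since $w'\sim\nu w/\Omega_0$, it is finite precisely because of Eq.~\eqref{criterion}. Raising $\omega_i$ makes it as short as desired.

It remains to check the width. We have $\alpha(x\Delta_0)/\alpha(\Delta_0)\to x^{2/\nu}$ for each $x>0$. Also $\eta=O(|\Delta|^{\gamma/2-1})\to0$. Hence Eq.~\eqref{lineshape} gives $P(x\Delta_0)\to\Pi_\nu(x)$ for $x\ne0$. With the lower bound in Eq.~\eqref{sweep}, it also gives $P(x\Delta_0)=O(|x|^{-1/2})$ for $|x|\ge1$, uniformly at high power. The mean of $P$ over $[-x\Delta_0,x\Delta_0]$ therefore converges, uniformly for $x$ bounded away from zero, to the mean of $\Pi_\nu$ over $[-x,x]$. The latter decreases strictly from 1 to 0 and equals $p$ at $x_p$. We conclude that $W_p\sim2x_p\Delta_0=w$.

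In particular, $w\propto\Omega_0^2/(\ln\Omega_0T)^{1+\epsilon}$ can be realized for every $\epsilon>0$, but not for $\epsilon=0$.

\subsection{Exponential sweep and finite bandwidth}

A law that continues to infinite power requires an infinitely fast ripple, since Eq.~\eqref{bv} excludes smooth envelopes. A real generator stops at a finite $\omega_f$. The constants in Eq.~\eqref{lineshape} do not depend on $\omega_f$, so the line profiles above remain valid for $|\Delta|\le\omega_f/2$.

Over a finite range of powers, even the quadratic law is possible. Take $\omega=\omega_ie^{t/\tau}$, so that $\alpha=\omega/\tau$ and $T=\tau\ln(\omega_f/\omega_i)$. Then
\be
P_{\rm LZ}=1-e^{-\Delta_0/|\Delta|},\qquad\Delta_0=\frac{\pi m^2}{32}\,\Omega_0^2\tau .
\ee
The distance between the half-maximum points of this profile is
\be
\frac{2\Delta_0}{\ln2}=\frac{\pi m^2}{16\ln2}\,\frac{\Omega_0^2T}{\ln(\omega_f/\omega_i)} .
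\ee
By Eq.~\eqref{lineshape}, this describes the edges of the actual line when $\max(\omega_i,1/\tau)\ll\Delta_0\ll\omega_f$. Each further decade of quadratic broadening costs the same additional pulse duration, in agreement with the sum rule.

\section{Conclusions}

We have shown that power broadening by a fixed, nonnegative envelope need not be linear. An accelerating ripple on a rectangular pulse gives a linewidth proportional to $\Omega_0^\nu$ for any $1<\nu<2$, with a limiting profile that is free of fringes. The constant factors of the quadratic and power-law pulses are thereby replaced by a gain that grows as $A^{\nu-1}$. The criterion~\eqref{criterion} identifies all regular superlinear laws that can occur, and it shows that chirps and phase modulation add none to those reached by amplitude shaping alone.

The superlinear laws are high-power results for an ideal two-state system. We have not evaluated the constants in Eqs.~\eqref{octave} and \eqref{lineshape}, and we make no claim about the gain in $E$ or $W_p$ at the areas $\pi$ and $3\pi$ used in Ref.~\cite{Mihov2025}. In an experiment, the accessible range would be set by the generator bandwidth and the distance to other levels. Within that range, a single stored waveform can excite a band whose width is tuned, almost in proportion to the power, by changing its amplitude alone.

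\appendix

\section{Derivation of the octave inequality}
\label{app-octave}

We continue the propagator to complex detunings, diagonalize it step by step, and return to the real axis by harmonic measure. This strategy comes from the spectral theory of slowly varying potentials~\cite{Denisov,Lukic}. The refinement of time scales follows the idea of Young integration~\cite{Young}. Related estimates, which use the scattering data at complex frequencies, give conservation laws for the nonlinear Schr\"odinger equation~\cite{Koch,Killip}. The derivation below does not rely on results from these works.

Choose the unit of time so that $D_k=1$, shift the index so that $k=0$, and absorb $\Omega_0$ into $f$. Write $Q=q_0$ and $d_j=\Omega^{(j+1)}-\Omega^{(j)}$. We must show that $\int_1^2P\,d\Delta\le CQ$. Negative detunings then follow by conjugating $\Omega$. In this Appendix, $C$ and $c$ are positive constants that depend only on $\sigma$. Since $P\le1$, we may assume that $Q$ is smaller than any such constant.

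\subsection{Slow and fast components}

Let $u_n$ be the mean of $\Omega$ on $[n,n+1)$. These are the values of $\Omega^{(0)}=\sum_{j<0}d_j$. On each interval $I$ of length $2^{-j}$, the function $d_j$ equals some $c_I$ on one half and $-c_I$ on the other, with $\sum_I|c_I|^2=2^je_j$. Thus $|d_j|^2\le2^je_j$, and the squared jumps of $d_j$ sum to at most $8\cdot2^je_j$. Because $e_j\le2^{\sigma|j|}Q$ and $\sigma<1$, summing over $j<0$ with the triangle inequality gives
\be
\sup_n|u_n|^2+\sum_n|u_{n+1}-u_n|^2\le CQ .
\label{slow}
\ee
In particular, we may assume $|u_n|\le1$.

For the fast components, let $\|\cdot\|_n$ be the $L^2$ norm on $[n,n+1]$, and set
\be
a_n^2=\sum_{j\ge0}2^{-\sigma j}\|d_j\|_n^2,\qquad\sum_na_n^2\le Q .
\ee
For $j\ge0$ we have $\|d_j\|_n\le2^{\sigma j/2}a_n$ and $\|\Omega^{(j)}\|_n\le C2^{\sigma j/2}$.

Replace $\Delta$ by $z=x+iy$ in the disk $|z-3/2|\le5/4$. The anti-Hermitian part of $\mathbf H$ has norm $|y|/2$, so propagators over unit times are bounded by a constant, whatever the field. Apply Eq.~\eqref{duhamel} on $[n,n+1]$ to the fields $\Omega^{(j+1)}$ and $\Omega^{(j)}$. The matrix $\mathbf K$ vanishes at all multiples of $2^{-j}$, and $\|\mathbf K(t)\|\le2^{-j}|d_j(t)|$. By the Cauchy--Schwarz inequality, the two propagators differ by at most $C2^{-(1-\sigma)j}a_n$.

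We sum over $j\ge0$ and use the convergence $\Omega^{(j)}\to\Omega$ in $L^1$. The true propagator $\mathbf M_n(z)$ over $[n,n+1]$ then satisfies
\be
\big\|\mathbf M_n(z)-e^{-i\mathbf H(z,u_n)}\big\|\le Ca_n ,
\label{fast}
\ee
where $\mathbf H(z,u)$ is the Hamiltonian~\eqref{ham} with constant field $u$.

\subsection{Adiabatic basis at complex detuning}

The splitting $\varepsilon=\sqrt{z^2+|u|^2}$ is analytic in the disk and has a positive real part. For $y\ge0$ and $|u|\le1$ it satisfies $\operatorname{Im}\varepsilon=xy/\operatorname{Re}\varepsilon\ge cy$. The matrix
\be
\mathbf S(z,u)=\frac1{\sqrt{2\varepsilon}\sqrt{\varepsilon+z}}
\begin{bmatrix}\varepsilon+z&u\\-u^*&\varepsilon+z\end{bmatrix}
\ee
brings $\mathbf H(z,u)$ to the form ${\rm diag}(-\varepsilon/2,\varepsilon/2)$. It has unit determinant, and it is analytic in $z$ and uniformly Lipschitz in $u$. It is unitary for real $z$ and equals the identity for $u=0$.

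Let $\delta_n=a_n+|u_{n+1}-u_n|$, so that $\sum_n\delta_n^2\le CQ$. With $\varepsilon_n$ denoting the splitting at $u=u_n$, Eq.~\eqref{fast} gives
\be
\begin{aligned}
\mathbf T_n&=\mathbf S(z,u_{n+1})^{-1}\mathbf M_n(z)\,\mathbf S(z,u_n)\\
&={\rm diag}\big(e^{i\varepsilon_n/2},e^{-i\varepsilon_n/2}\big)+O(\delta_n).
\end{aligned}
\ee
Take a finite range of $n$ that starts before the pulse and ends after it. The ordered product of the $\mathbf T_n$ over this range is the full propagator.

Since $\delta_n$ is small, we may normalize each factor as
\be
\mathbf N_n=\frac{\mathbf T_n}{(\mathbf T_n)_{22}}=\begin{bmatrix}\zeta_n&\kappa_n\\ \lambda_n&1\end{bmatrix},
\qquad\zeta_n=e^{i\varepsilon_n+\xi_n}.
\ee
The functions $\xi_n$, $\kappa_n$ and $\lambda_n$ are analytic and $O(\delta_n)$. By Cauchy's estimate, their derivatives are $O(\delta_n)$ in the smaller disk $|z-3/2|\le1$.

For real $z$, the matrix $\mathbf N_n$ is a multiple of a unitary matrix. Hence $\operatorname{Re}\xi_n=0$ and $\zeta_n^*\kappa_n+\lambda_n^*=0$ there. Moving vertically into the half-disk
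\[
\mathcal D=\{z:\ |z-3/2|\le1,\ y\ge0\},
\]
we obtain
\be
|\zeta_n|^2\le1-cy,\qquad|\zeta_n^*\kappa_n+\lambda_n^*|\le Cy\delta_n .
\label{damping}
\ee
For any vector $\mathbf v=(v,v')^T$, it follows that
\be
\begin{aligned}
\|\mathbf N_n\mathbf v\|^2&\le(1+C\delta_n^2)\|\mathbf v\|^2-cy|v|^2+Cy\delta_n|v||v'|\\
&\le(1+C'\delta_n^2)\|\mathbf v\|^2 .
\end{aligned}
\ee
The last step is a completion of the square in $|v|$. All partial products of the $\mathbf N_n$ therefore have norm at most $e^{C_1Q}$ in $\mathcal D$, with a constant $C_1$.

\subsection{Return to real detunings}

Let $F(z)$ be the $(2,2)$ element of the full product of the $\mathbf N_n$. It is analytic, and $|F|\le e^{C_1Q}$ in $\mathcal D$. For real $z$ we have $|(\mathbf T_n)_{22}|^{-2}=1+|\kappa_n|^2$, so
\be
|F|=\sqrt{1-P}\,\prod_n\sqrt{1+|\kappa_n|^2}\le1-\frac P2+CQ .
\label{Freal}
\ee

At the point $z_0=3/2+i/2$, propagate the initial vector $(0,1)^T$:
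\be
v_{n+1}=\zeta_nv_n+\kappa_nv'_n,\qquad v'_{n+1}=v'_n+\lambda_nv_n .
\ee
Here $|v'_n|\le C$, and $|\zeta_n|\le1-c$ by Eq.~\eqref{damping}. Thus $|v_{n+1}|\le(1-c)|v_n|+C\delta_n$, which implies $\sum|v_n|^2\le C\sum\delta_n^2$. Hence
\be
|F(z_0)-1|=\Big|\sum_n\lambda_nv_n\Big|\le CQ .
\ee

The function $\psi=e^{C_1Q}-\operatorname{Re}F$ is harmonic and nonnegative in $\mathcal D$. It satisfies $\psi(z_0)\le CQ$, and Eq.~\eqref{Freal} gives $\psi\ge P/2-CQ$ on the diameter. By the method of images, the Poisson kernel of $\mathcal D$ at $z_0$, evaluated at the boundary point $3/2+x$, is
\[
\frac1\pi\Big[\frac{2}{1+4x^2}-\frac{2}{4+x^2}\Big].
\]
This is at least $1/(2\pi)$ for $|x|\le1/2$. Therefore $\int_1^2\psi\,d\Delta\le2\pi\psi(z_0)\le CQ$, and so $\int_1^2P\,d\Delta\le CQ$. Restoring the units gives Eq.~\eqref{octave}.

\section{Derivation of the line profile}
\label{app-lz}

Take $\Delta>0$ and choose units with $\alpha(\Delta)=1$. Then $\Delta=1/\eta$ and $g\le M$. Move the origin of time to the crossing $\omega=\Delta$. In this Appendix, constants depend only on $M$, $m$ and $\gamma$. The field is
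\be
\Omega=\Omega_c+2g\cos\phi,\qquad\Omega_c=(1-m/2)\Omega_0=O(g).
\ee
Equation~\eqref{sweep} implies $\alpha\ge(\omega/\Delta)^\gamma$ for $\omega\le\Delta$, and $\alpha\ge(\omega/\Delta)^{1/2}$ for $\omega\ge\Delta$. For $\Delta/2\le\omega\le2\Delta$ it implies $1/4\le\alpha\le4$ and $\ddot\omega=\alpha\alpha'=O(\eta)$.

Let $L=\eta^{-1/6}$. For small $\eta$, the window $|t|\le L$ lies inside the last of these ranges. We first show that the evolution outside the window has a small transition amplitude.

\subsection{Evolution away from the crossing}

We build the trial functions for Eq.~\eqref{trial} from the linear response to the sidebands,
\be
\rho_s=-\frac g2\Big(\frac{e^{i\phi}}{\Delta+\omega}+\frac{e^{-i\phi}}{\Delta-\omega}\Big).
\ee
Differentiation gives
\be
i\dot\rho_s-\Delta\rho_s=g\cos\phi+R_s,\qquad|R_s|\le\frac{g\alpha}{(\Delta-\omega)^2}.
\label{rs}
\ee
Since $\alpha\,dt=d\omega$, the integral of $|R_s|$ over either of the regions $\omega\le\Delta/2$ and $\omega\ge2\Delta$ is $O(g\eta)$.

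\emph{(i) Slow ripple, $\omega\le\Delta/2$.} Take
\[
\rho=r+\rho_s+(g/\Delta)\cos\phi,\qquad r=r(\Omega/\Delta).
\]
Then $\rho$ and $r$ are $O(g\eta)$, while $\rho-r=O(g\omega/\Delta^2)$. Equations~\eqref{residual}, \eqref{static} and \eqref{rs} give
\be
\begin{aligned}
R&=R_s+i\Big(r'+\frac12\Big)\frac{\dot\Omega}\Delta+\frac\Omega2(\rho^2-r^2)\\
&=R_s+O(g^3\omega/\Delta^3).
\end{aligned}
\ee
In this region $\int\omega\,dt=\int\omega\,d\omega/\alpha\le\Delta^2/(2-\gamma)$. Hence $\chi=O(g\eta)$.

\emph{(ii) Near the crossing, $\Delta/2\le\omega\le2\Delta$ and $|t|\ge L$.} On each of these two intervals, take $\rho=\rho_s-\Omega_c/(2\Delta)$. Here $|t|/4\le|\Delta-\omega|\le\Delta$, so $\rho=O(g/|t|)$ and
\be
R=R_s+\frac\Omega2\rho^2=O(g/t^2).
\ee
Hence $\chi=O(g/L)$.

\emph{(iii) Fast ripple, $\omega\ge2\Delta$.} Take $\rho=r_c+(1-r_c^2)\rho_s$, with the constant $r_c=r(\Omega_c/\Delta)$. Now $\rho_s=O(g/\omega)$ and $\rho=O(g\eta)$, and
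\be
\begin{aligned}
R&=(1-r_c^2)R_s+\frac\Omega2(\rho^2-r_c^2)\\
&=(1-r_c^2)R_s+O\big(g^3/(\Delta\omega)\big).
\end{aligned}
\ee
In this region $\int dt/\omega=\int d\omega/(\omega\alpha)\le2$. Hence $\chi=O(g\eta)$. If $\omega_f=\infty$, we apply this bound up to a time short of the end of the pulse and pass to the limit. The propagator is continuous there because $\Omega$ is bounded.

\subsection{Evolution through the crossing}

In the interaction picture the Hamiltonian is off-diagonal, with
\be
H_{21}=\frac g2e^{i(\Delta t-\phi)}+\frac{\Omega_c}2e^{i\Delta t}+\frac g2e^{i(\Delta t+\phi)} .
\ee
For $|t|\le L$ we have $\phi=\phi(0)+\Delta t+t^2/2+O(\eta|t|^3)$. We compare with the Landau--Zener Hamiltonian, which has
\be
H^{\rm LZ}_{21}=\frac g2e^{-i\phi(0)-it^2/2}.
\ee
The first term of $H_{21}$ differs from this by $O(g\eta|t|^3)$. The other two terms have monotone frequencies of at least $\Delta$, so their integrals over any subinterval are $O(g\eta)$ by integration by parts. Thus $\mathbf K=O(g\eta L^4)$. By Eq.~\eqref{duhamel}, the two propagators over the window differ by $O(g\eta L^5)$.

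Over the whole time axis, the Landau--Zener model has $\chi=\sqrt{P_{\rm LZ}}$, with $P_{\rm LZ}=1-e^{-\pi g^2/2}$~\cite{Landau,Zener}. Its tails $|t|\ge L$ are covered by Eq.~\eqref{trial}, with zero detuning, $\Omega^*=2H^{\rm LZ}_{21}$ and $\rho=H^{\rm LZ}_{21}/t$. This choice gives $R=O(g/t^2)$, so each tail has $\chi=O(g/L)$.

Finally, the properties of $\chi$ imply
\[
|\chi(\mathbf X\mathbf Y\mathbf Z)-\chi(\mathbf Y)|\le\chi(\mathbf X)+\chi(\mathbf Z)
\]
for unitary matrices. We apply this to both models, with $\mathbf Y$ the propagator over the window, and find
\be
\big|\sqrt P-\sqrt{P_{\rm LZ}}\big|=O\big(g\eta+g/L+g\eta L^5\big)=O(g\eta^{1/6}).
\ee
For $g\le M$, the amplitude $\sqrt{P_{\rm LZ}}$ is at least a constant times $g$. Dividing by it gives Eq.~\eqref{lineshape}.

\begin{thebibliography}{99}

\bibitem{Allen} L. Allen and J. H. Eberly, \textit{Optical Resonance and Two-Level Atoms} (Wiley, New York, 1975).

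\bibitem{Shore} B. W. Shore, \textit{The Theory of Coherent Atomic Excitation} (Wiley, New York, 1990).

\bibitem{Rosen} N. Rosen and C. Zener, Phys. Rev. \textbf{40}, 502 (1932).

\bibitem{Vitanov2001} N. V. Vitanov, B. W. Shore, L. P. Yatsenko, K. B\"ohmer, T. Halfmann, T. Rickes, and K. Bergmann, Opt. Commun. \textbf{199}, 117 (2001).

\bibitem{Boradjiev2013pra} I. I. Boradjiev and N. V. Vitanov, Phys. Rev. A \textbf{88}, 013402 (2013).

\bibitem{Paul} R. Paul, G. Genov, O. Schmid, S. Onoda, Y. Kobayashi, J. Isoya, and F. Jelezko, arXiv:2610.39693 (2026).

\bibitem{Boradjiev2013} I. I. Boradjiev and N. V. Vitanov, Opt. Commun. \textbf{288}, 91 (2013).

\bibitem{Mihov2024} I. S. Mihov and N. V. Vitanov, Phys. Rev. Lett. \textbf{132}, 020802 (2024).

\bibitem{Shiroyan} A. Shiroyan, G. S. Vasilev, and N. V. Vitanov, arXiv:2607.27466 (2026).

\bibitem{Mihov2025} I. S. Mihov and N. V. Vitanov, \textit{Observation of Power Superbroadening of Spectral Line Profiles on IBM Quantum}, arXiv:2506.08748 (2025).

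\bibitem{Baum} J. Baum, R. Tycko, and A. Pines, Phys. Rev. A \textbf{32}, 3435 (1985).

\bibitem{Tannus} A. Tann\'us and M. Garwood, NMR Biomed. \textbf{10}, 423 (1997).

\bibitem{Lowe} E. R. Lowe, S. Stoll, and J. P. Kestner, arXiv:2612.02767 (2026).

\bibitem{Fu} R. Fu, V. L. Ermakov, and G. Bodenhausen, Solid State Nucl. Magn. Reson. \textbf{7}, 1 (1996).

\bibitem{Kentgens} A. P. M. Kentgens and R. Verhagen, Chem. Phys. Lett. \textbf{300}, 435 (1999).

\bibitem{Robin} R. Robin, N. Augier, U. Boscain, and M. Sigalotti, J. Differential Equations \textbf{318}, 414 (2022).

\bibitem{Zakharov} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP \textbf{34}, 62 (1972).

\bibitem{Epstein} C. L. Epstein, J. Magn. Reson. \textbf{167}, 185 (2004).

\bibitem{Born} M. Born and V. Fock, Z. Phys. \textbf{51}, 165 (1928).

\bibitem{Landau} L. D. Landau, Phys. Z. Sowjetunion \textbf{2}, 46 (1932).

\bibitem{Zener} C. Zener, Proc. R. Soc. London A \textbf{137}, 696 (1932).

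\bibitem{Denisov} S. A. Denisov, \textit{On a conjecture by Y. Last}, arXiv:0908.3681 (2009).

\bibitem{Lukic} M. Lukic, \textit{Square-summable variation and absolutely continuous spectrum}, arXiv:1303.4161 (2013).

\bibitem{Young} L. C. Young, Acta Math. \textbf{67}, 251 (1936).

\bibitem{Koch} H. Koch and D. Tataru, Duke Math. J. \textbf{167}, 3207 (2018).

\bibitem{Killip} R. Killip, M. Vi\c{s}an, and X. Zhang, Geom. Funct. Anal. \textbf{28}, 1062 (2018).

\end{thebibliography}
\end{document}
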